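\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\oM}{\overline M}
\newcommand{\hY}{\widehat Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
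\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title[Framed principal bundles and flat connections]{Framed principal bundles and flat connections: a Hitchin--Kobayashi correspondence on the closed alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hitchin--Kobayashi correspondence for principal bundles on a Riemann surface, with any connected reductive structure group, framed at marked points by a point of any projective variety whose moment polytope lies in the closed fundamental alcove. This extends the correspondence of Bhosle, Biswas and Hurtubise for $\GL(n)$ and the Grassmannian, and includes generalized parabolic bundles. When the polytope meets the affine wall, certain flag manifolds have to be collapsed on both sides. We show that this is necessary already for the Grassmannian, and that the alcove condition cannot be relaxed for any non-abelian group.
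\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface, the Hitchin--Kobayashi correspondence identifies polystable holomorphic bundles with flat unitary ones. Two forms of it are classical:
\begin{itemize}
\item The theorem of Narasimhan and Seshadri \cite{NS} for a closed surface, extended to principal bundles by Ramanathan \cite{Ra}.
\item The theorem of Mehta and Seshadri \cite{MS}, in which a weighted flag at a marked point corresponds to a prescribed conjugacy class of holonomy. For principal bundles see Teleman--Woodward \cite{TW} and Balaji--Seshadri \cite{BS}.
\end{itemize}

In the second theorem the weights are fixed. Jeffrey's extended moduli space $EM$ \cite{Je} lets them vary. Bhosle, Biswas and Hurtubise \cite{BBH} couple $EM$, for the group $U(n)$, to the Grassmannian of $n$-planes in $\C^{2n}$, viewed as a compactification of $\GL(n)$. Their main theorem states that the resulting symplectic quotient $GM_{n,d}$ is homeomorphic to a projective moduli space of bundles $E$ with an $n$-plane in $E_p\oplus\C^n$ at each marked point $p$. They leave two problems open: the correspondence for other reductive groups and their compactifications, such as those of Martens and Thaddeus \cite{MT}, and the correspondence for Bhosle's generalized parabolic bundles \cite{Bh}.

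We treat both problems at once. Let $K$ be a compact connected group with complexification $G$. Given $\ell$ marked points, we let the framing take values in an arbitrary projective $G^\ell$-variety $Y$, with a K\"ahler moment map $(\mu_1,\dots,\mu_\ell)$. The \emph{height} of $Y$ is the largest eigenvalue of the operators $\ad\mu_j(y)$. It is at most $1$ exactly when the moment polytopes lie in the closed alcove. There is a gluing map $C$ from $M(Y)=(EM\times Y)/\!\!/K^\ell$ to isomorphism classes of $Y$-framed $G$-bundles. We prove the following; the main statement is Theorem \ref{main}.
\begin{itemize}
\item If the height is less than $1$, then $C$ is a bijection onto the polystable framed bundles, and a homeomorphism onto the space of S-equivalence classes.
\item If the height equals $1$, every polystable framed bundle still comes from a flat connection, and $C$ is a homeomorphism over the stable locus. It becomes a global homeomorphism once certain flag manifolds are collapsed in $M(Y)$, and the matching Hecke curves on the holomorphic side.
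\item This applies to all projective bi-equivariant compactifications of $G$, suitably scaled, whose reductions give the parabolic moduli spaces (Corollary \ref{compact}). It also applies to generalized parabolic bundles (Corollary \ref{gpb}).
\item The Grassmannian has height $1$ for $n\geq2$, and the collapsed space $\overline{GM}_{n,d}$ is homeomorphic to a projective variety (Theorem \ref{proj}). The collapsing cannot be omitted: for the twice punctured sphere, $GM_{2,0}$ is not homeomorphic to any complex analytic space (Proposition \ref{ex1}). So the statement in \cite{BBH} needs to be amended, and so does its stability condition (Remark \ref{compare}).
\item For every non-abelian $G$ and every $\tau>1$ there is a $Y$ of height $\tau$ for which a stable framed bundle comes from two different flat connections (Proposition \ref{ex2}).
\end{itemize}
For general $(G,Y)$ the holomorphic moduli space is constructed here as a compact Hausdorff quotient of the semistable locus. We do not prove that it is projective in that generality.

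The alcove enters through one computation. If the discs around the marked points are reglued by loops, the second derivative of the Kempf--Ness functional acts on the $n$-th Fourier mode by $n+\ad\mu_j$, for $n\geq1$. The functional is therefore convex when the height is at most $1$. On the affine wall the first mode acquires a kernel, which is tangent to the flag manifolds that we collapse.

The loop group description of flat connections that we use is that of Donaldson \cite{Do} and Meinrenken--Woodward \cite{MeW}. Our stability condition is of the type introduced by Mundet i Riera \cite{Mu} for sections defined over the whole curve. Beck \cite{Be} constructs projective moduli of principal bundles decorated at a point when the stability parameter is small. For $\SU(2)$, the degeneracy at the affine wall was studied by Manolescu and Woodward \cite{MaW}. For framings by a torus in type $A$, a related collapsing occurs in the work of Hurtubise, Jeffrey and Sjamaar \cite{HJS}; see also \cite{BH}. Our separation argument is modelled on Heinloth's \cite{He}, and existence is proved by a continuity method, as in \cite{NS}.

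Section \ref{s2} defines the holomorphic moduli space, and Section \ref{s3} the symplectic one. The correspondence is proved in Section \ref{s4}. Section \ref{s5} treats Grassmannian framings and generalized parabolic bundles. Section \ref{s6} contains the counterexamples.

\section{Moduli of $Y$-framed bundles}\label{s2}

\subsection{Definitions and notation}
Let $X$ be a compact connected Riemann surface with marked points $p_1,\dots,p_\ell$, $\ell\geq1$, and let $X^*$ be their complement. Fix disjoint closed coordinate discs $D_j=\{|z_j|\leq1\}$ centred at the $p_j$. Let $\Sigma$ be the complement of their interiors, and $S=\bigcup\partial D_j$. We usually write $z$ for $z_j$. On $S$ we put $z=e^{i\theta}$, and $\oint$ denotes the sum of the mean values over the $\ell$ circles.

Fix an invariant symmetric bilinear form $\la\ ,\ \ra$ on $\fg$, positive definite on $i\fk$. Let $v\mapsto v^*$ be the antilinear involution fixing $i\fk$. Fix a maximal torus of $K$, with Lie algebra $\ft$ and complexification $T$, and a Borel subgroup $B\supset T$.

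Let $Y$ be a smooth projective variety with an algebraic action of $G^\ell$, a $K^\ell$-invariant K\"ahler metric, and an equivariant moment map $\mu=(\mu_j):Y\to(i\fk)^\ell$. We normalize $\mu$ so that, for $s\in(i\fk)^\ell$, the gradient of $\la\mu,s\ra$ is the vector field $s_Y$ generating $e^{ts}$. No rationality is assumed. Singular varieties are covered by the last sentence of Theorem \ref{main}. Put
$$\hgt(Y)=\max_{j,\,y}\|\ad\mu_j(y)\|.$$
\emph{Except in Proposition \ref{ex2}, we assume $\hgt(Y)\leq1$.}

A \emph{$Y$-framed bundle} $x$ is a holomorphic $G$-bundle $E$ on $X$ with a point of $(\prod_jE_{p_j})\times_{G^\ell}Y$. Given frames $e_j$ of $E$ near the $p_j$, this point has a \emph{coordinate} $y\in Y$.

For $s\in i\fk$, let $P_s$ be the parabolic subgroup of those $g$ for which $e^{ts}ge^{-ts}$ converges as $t\to+\infty$. The limit lies in the centralizer $L_s$ of $s$. The groups $L_s$ and $K_s=K\cap L_s$ are connected. A \emph{test} of $x$ is a pair $(\sigma,s)$, with $\sigma$ a holomorphic reduction of $E$ to $P_s$. Since $\la\cdot,s\ra$ is a character of the Lie algebra of $P_s$, we can set $\deg(\sigma,s)=\frac i{2\pi}\int_X\la F,s\ra$, where $F$ is the curvature of any connection on $\sigma$. Take the frames $e_j$ in $\sigma$, let $s$ act diagonally on $Y$, and put
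$$y_s=\lim_{t\to+\infty}e^{ts}y,\qquad \lambda(y,s)=\la\mu(y_s),s\ra,\qquad w(x;\sigma,s)=\deg(\sigma,s)+\lambda(y,s).$$
Another choice of frames in $\sigma$ moves $y_s$ within a component of the critical set of $\la\mu,s\ra$, so $w$ is well defined. The $G$-bundle induced from $\sigma$ by $P_s\to L_s\subset G$, framed by $y_s$, is denoted $\gr(x;\sigma,s)$, or simply $\gr x$.

\begin{dfn}
The framed bundle $x$ is \emph{semistable} if $w\geq0$ for all tests. A semistable $x$ is \emph{polystable} if $\gr x\cong x$ whenever $w=0$. It is \emph{stable} if $w=0$ only when $s$ is central and $s_Y(y)=0$.
\end{dfn}

Stable bundles are polystable. If $Y$ is a product of adjoint orbits $O_{\xi_j}\subset i\fk$, with $\mu$ the inclusion, these are the usual notions for parabolic bundles with weights $\xi_j$.

\subsection{Hecke curves}
Throughout, $\alpha$ denotes the highest root of a simple factor of $\fg$, and $\phi_\alpha:\SL(2,\C)\to G$ the corresponding homomorphism, with $\phi_\alpha(\SU(2))\subset K$. Extend $\alpha$ to $i\fk$ by orthogonal projection to $i\ft$. For a unit vector $v\in\fg_\alpha$ we have $\alpha(\xi)=\la[\xi,v],v^*\ra$. As $\ad\xi$ is self-adjoint, $\|\ad\xi\|\leq1$ implies
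\begin{equation}\label{top}
\alpha(\xi)\leq1,\quad\text{with equality only if }\ad\xi=\pm1\text{ on }\fg_{\pm\alpha}.
\end{equation}

Let $Y_{j,\alpha}=\{y:\alpha(\mu_j(y))=1\}$. If non-empty, this is the maximum set of $\alpha(\mu_j)$. It is therefore fixed pointwise by $\alpha^\vee(\C^*)$ in the $j$-th factor, and is preserved by the centralizer of that subgroup. It is also preserved by $B$ in the $j$-th factor. Indeed, for $y\in Y_{j,\alpha}$ and $b\in B$, the downward gradient line $e^{-t\alpha^\vee}by=(e^{-t\alpha^\vee}be^{t\alpha^\vee})y$ converges to a point of the maximum set, so $by$ is in that set. Put
$$\hat\phi_\alpha\begin{pmatrix}a&b\\c&d\end{pmatrix}=\phi_\alpha\begin{pmatrix}a&z^{-1}b\\zc&d\end{pmatrix}.$$

Suppose that $x$ has coordinate $y\in Y_{j,\alpha}$ in some holomorphic frames. For $g\in\SL(2,\C)$, define a new bundle, equal to $E$ away from $p_j$, by declaring $e_j\hat\phi_\alpha(g)$ to be a frame at $p_j$. Give it the framing with the same coordinate $y$. If $g$ is lower triangular, then $\hat\phi_\alpha(g)$ is regular at $0$ and its value there fixes $y$. We thus obtain a family parametrized by $\PP^1$, which we call a \emph{Hecke curve}. Bundles joined by a chain of Hecke curves are \emph{Hecke equivalent}. There are no Hecke curves if $\hgt(Y)<1$.

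\begin{lem}\label{frame}
The Hecke curve is unchanged, as a set of framed extensions of $E|_{X^*}$, if $e_j$ is replaced by $e_jb$ with $b$ holomorphic and $b(0)\in B$.
\end{lem}

\begin{proof}
Let $I=\{b\in G[[z]]:b(0)\in B\}$. Then $\hat\phi_\alpha(\SL(2,\C))\,I$ is a group, namely the minimal parahoric subgroup of the affine simple root attached to $\alpha$. Its quotient by $I$ is $\PP^1$. Hence $b\hat\phi_\alpha(g)=\hat\phi_\alpha(g')b'$ with $b'\in I$, where $g\mapsto g'$ is an automorphism of $\PP^1$. In the frame $e_j\hat\phi_\alpha(g')$, the member $g$ of the new curve has coordinate $b'(0)b(0)^{-1}y$. This defines a morphism from $\PP^1$ to the orbit $By\subset Y_{j,\alpha}$. Orbits of solvable groups are affine, so the morphism is constant. Its value at $g=1$ is $y$.
\end{proof}

\subsection{The moduli space}
Let $\fB$ be the set of isomorphism classes of $Y$-framed bundles. These are the complex points of an algebraic stack locally of finite type, and we give $\fB$ the classical topology defined by smooth charts. It is first countable, but not Hausdorff. By Kuranishi's completeness theorem, $x_\nu\to x$ if and only if the bundles can be described by convergent $\bar\partial$-operators (or convergent transition functions) and convergent coordinates $y_\nu$. For example, conjugating transition functions by $e^{ts}$ shows that $\gr x\in\overline{\{x\}}$.

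Write $\fB^s\subset\fB^{ss}$ for the stable and semistable loci.

\begin{dfn}
The moduli space $\cM(Y)$ is the topological quotient of $\fB^{ss}$ in which $x$ and $x'$ are identified whenever $x'\in\overline{\{x\}}$, or $x$ and $x'$ lie on a Hecke curve.
\end{dfn}

For $\hgt(Y)<1$ this is the usual space of S-equivalence classes.

\section{Extended moduli spaces, and their $Y$-framed version}\label{s3}

\subsection{The symplectic quotient}
Let $\rho$ denote a flat $K$-bundle on $X^*$ with frames at the base points $z_j=1$. Equivalently, $\rho$ is a representation in $K$ of the fundamental groupoid with these base points. The group $K^\ell$ acts by changing the frames. Jeffrey's space $EM$ consists of the pairs $(\rho,\xi)$, with $\xi\in(i\fk)^\ell$, such that the holonomy along $\partial D_j$ is $e^{-2\pi i\xi_j}$. The symplectic quotient of $EM\times Y$ is the compact metrizable space
$$M(Y)=\{(\rho,y):(\rho,\mu(y))\in EM\}/K^\ell.$$

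Given $(\rho,\xi)\in EM$, extend the $j$-th frame to a multivalued parallel frame $\varphi_j$ on the punctured disc. Then $e_j=\varphi_jz^{\xi_j}$ is a single-valued holomorphic frame of the complexified bundle. We use it to extend that bundle over $p_j$, and we frame the result by the coordinate $y$. This is a continuous map $EM\times Y\to\fB$, since the transition functions vary continuously. It induces
$$C:M(Y)\longrightarrow\fB.$$
This is the gluing of \cite{MS}, used also in \cite{BBH}. On $\partial D_j$ the frame $e_j$ is unitary, and the connection form in it is $i\xi_j\,d\theta$.

For $\xi\in i\fk$ with $\|\ad\xi\|\leq1$, let $\fg_{\pm1}(\xi)$ be the $\pm1$-eigenspaces of $\ad\xi$. Let $N_\xi\subset K$ be the connected subgroup whose complexified Lie algebra they generate. It commutes with $e^{2\pi i\xi}$. For $\xi\in(i\fk)^\ell$ put $N_\xi=\prod N_{\xi_j}$. Define an equivalence relation on $M(Y)$ by
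$$(\rho,y)\sim(c\cdot\rho,y),\qquad c\in N_{\mu(y)},$$
and let $\oM(Y)$ be the quotient. If $\hgt(Y)<1$, then $\oM(Y)=M(Y)$.

\begin{lem}\label{N}
The group $N_\xi$ is compact. It is generated by the subgroups $u\phi_\alpha(\SU(2))u^{-1}$ with $u\in K$ and $\alpha(u^{-1}\xi u)=1$. The space $\oM(Y)$ is compact and Hausdorff.
\end{lem}

\begin{proof}
These subgroups lie in $N_\xi$ by \eqref{top}. For the converse we may take $\xi$ dominant. The part of $\fg_1(\xi)$ in a simple factor, if non-zero, is the top eigenspace of $\ad\xi$. It is therefore an irreducible $K_\xi$-module containing $\fg_\alpha$, and is spanned by the $K_\xi$-conjugates of $\fg_\alpha$. This proves the second claim. In particular $N_\xi$ is semisimple, hence compact.

Suppose $\xi_\nu\to\xi$, and $c_\nu\to c$ with $c_\nu\in N_{\xi_\nu}$. Passing to a subsequence and conjugating, we may take the $\xi_\nu$ dominant. For large $\nu$, a root equal to $1$ on $\xi_\nu$ is equal to $1$ on $\xi$. Thus $c\in N_\xi$, and the relation $\sim$ is closed.
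\end{proof}

\subsection{Description by loops}
Let $LK\subset LG$ be the smooth loop groups, and $\Omega K\subset LK$ the based loops. Let $L^+G$ be the group of loops extending holomorphically to the disc. We use the factorization theorem \cite[Chapter 8]{PS}: multiplication $\Omega K\times L^+G\to LG$ is a diffeomorphism, and the polynomial loops in $\Omega K$ map bijectively to $G((z))/G[[z]]$. Put
$$\hY=LG^\ell\times_{L^+G^\ell}Y=LK^\ell\times_{K^\ell}Y,$$
where $[\gamma b,y]=[\gamma,b(0)y]$. For $k\in LK^\ell$ set
$$\hat\mu([k,y])=k\mu(y)k^{-1}+i(\partial_\theta k)k^{-1}\in C^\infty(S,i\fk).$$
Thus $i\hat\mu\,d\theta$ is the gauge transform by $k$ of the connection $i\mu(y)\,d\theta$.

Let $x\in\fB$. Since $G$ is connected and $\Sigma$ retracts to a graph, $E$ has a smooth frame $f$ on $\Sigma$. Let $A$ be the $\fk$-valued connection form whose $(0,1)$-part gives the holomorphic structure in this frame. Choose holomorphic frames $e_j$ on the $D_j$, write $e_j=f\gamma_j$ on $\partial D_j$, and put $\eta=[\gamma,y]\in\hY$. We say that the \emph{pair} $(A,\eta)$ represents $x$. It does not depend on the $e_j$, and it determines $x$ by Morera's theorem. Replacing $f$ by $fg^{-1}$ gives the action
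$$g\cdot(\bar\partial_A,\eta)=(g\bar\partial_Ag^{-1},\,g|_S\,\eta)$$
of $C^\infty(\Sigma,G)$. Trivializing the family over a chart shows that a convergent sequence in $\fB$ is represented by convergent pairs.

For $s\in C^\infty(\Sigma,i\fk)$ define
$$m(A,\eta;s)=\frac i{2\pi}\int_\Sigma\la F_A,s\ra+\oint\la iA(\partial_\theta),s\ra+\Phi_s(\eta),\qquad\Phi_s(\eta)=\oint\la\hat\mu(\eta),s\ra.$$
This is invariant under unitary gauge transformations acting on $A$, $\eta$ and $s$. Call $(A,\eta)$ a \emph{solution} if $m$ vanishes for all $s$, that is, if
\begin{equation}\label{eq}
F_A=0,\qquad A|_S=i\hat\mu(\eta)\,d\theta.
\end{equation}
If $\eta=[k,y]$, the second equation says that the connection form is $i\mu_j(y)\,d\theta$ in the frame $fk_j$. Taking holonomy therefore identifies solutions modulo unitary gauge transformations with $M(Y)$. The solution belonging to $a\in M(Y)$ represents $C(a)$.

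The \emph{leaf} through $[k,y]\in\hY$ is the compact set
$$\{[k\,z^{-\xi}cz^{\xi},y]:c\in N_\xi\},\qquad\xi=\mu(y).$$
The leaves partition $\hY$. The loops $z^{-\xi}cz^\xi$ preserve the connection $i\xi\,d\theta$, so $\hat\mu$ is constant on each leaf. Moving the point $\eta$ of a solution along its leaf changes the frames at $z=1$ by $c$. It thus produces exactly a class of the relation $\sim$.

\begin{lem}\label{leaf}
Two points of $\hY$ lie in the same leaf if and only if they are joined by a chain of curves
$$\{[\gamma\hat\phi_\alpha(g),y]:g\in\SL(2,\C)\},\qquad\gamma\in LG^\ell,\ y\in Y_{j,\alpha},$$
with $\hat\phi_\alpha$ placed in the $j$-th factor. In particular $LG^\ell$ permutes the leaves. If $(A,\eta)$ represents $x$, the bundles Hecke equivalent to $x$ are those represented by $(A,\eta')$ with $\eta'$ in the leaf of $\eta$.
\end{lem}

\begin{proof}
Write $\gamma=kb$ with $k\in LK^\ell$, $b\in L^+G^\ell$ and $b(0)\in B^\ell$. By Lemma \ref{frame} we may assume $\gamma=k$. Since $\SU(2)$ is transitive on $\PP^1$, we may take $g\in\SU(2)$. By \eqref{top}, $\hat\phi_\alpha(g)=z^{-\xi}\phi_\alpha(g)z^\xi$ for $\xi=\mu_j(y)$. The curves through $[k,y]=[ku,u^{-1}y]$ are therefore obtained by letting $c$ run over the generating subgroups of Lemma \ref{N}. For the last claim, Lemma \ref{frame} shows that every Hecke curve can be defined by frames on the whole discs.
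\end{proof}

\subsection{Convexity}

\begin{lem}\label{convex}
Let $s\in C^\infty(\Sigma,i\fk)$ and $(A_t,\eta_t)=e^{ts}(A,\eta)$. Write $\eta_t=[k_t,y_t]$ with $k_t\in LK^\ell$, and expand $k_t^{-1}sk_t=\sum_nv_nz^n$ on $S$. Then
\begin{align}
\frac d{dt}\Phi_s(\eta_t)&=|(v_0)_Y(y_t)|^2+2\sum_{n\geq1}\la(n+\ad\mu(y_t))v_n,v_n^*\ra\ \geq0,\label{hess1}\\
\frac d{dt}m(A_t,\eta_t;s)&=\frac1{2\pi}\|d_{A_t}s\|^2_{L^2}+\frac d{dt}\Phi_s(\eta_t).\label{hess2}
\end{align}
If $\Phi_s(\eta_t)$ is constant on an interval, then $\eta_t$ stays in one leaf there, and is constant if $s$ is central. If $m(A_t,\eta_t;s)$ is constant, then in addition $A_t$ is constant and $d_{A_t}s=0$.
\end{lem}

\begin{proof}
Write $e^{ts}k_0=k_tb_t$, so that $y_t=b_t(0)y_0$. Multiplying $k_t$ by a path in $K^\ell$, we arrange that $\kappa=k^{-1}\dot k$ has mean zero. We have $k^{-1}sk=\kappa+\dot bb^{-1}$. Here $\kappa^*=-\kappa$, $v_{-n}=v_n^*$, and $\dot bb^{-1}$ has no negative modes. Hence
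$$\kappa=\sum_{n\geq1}(v_n^*z^{-n}-v_nz^n),\qquad\dot y=(v_0)_Y(y).$$
Differentiating $\hat\mu$ gives
\begin{equation}\label{dmu}
k^{-1}\Bigl(\frac d{dt}\hat\mu(\eta_t)\Bigr)k=d\mu(\dot y)+[\kappa,\mu(y)]+i\partial_\theta\kappa,\qquad i\partial_\theta\kappa=\sum_n|n|v_nz^n.
\end{equation}
Pairing with $\sum v_nz^n$ yields \eqref{hess1}. Each term is non-negative because $\hgt(Y)\leq1$. Next, $\dot A=i*d_As$ and $\dot F=d_A\dot A$. As $\partial\Sigma=-S$, Stokes' theorem gives \eqref{hess2}.

Suppose that \eqref{hess1} vanishes on an interval. Then $y_t$ is constant; put $\xi=\mu(y_t)$. Moreover $v_n=0$ for $n\geq2$, and $v_1\in\fg_{-1}(\xi)$. So $\kappa=z^{-\xi}(v_1^*-v_1)z^\xi$, with $v_1^*-v_1$ in the Lie algebra of $N_\xi$, and $\eta_t$ stays in its leaf. If $s$ is central, then $v_1=0$. The last claim follows from \eqref{hess2} and the formula for $\dot A$.
\end{proof}

Let $(\sigma,s)$ be a test of $x$. Since $G/P_s=K/K_s$ with $K_s$ connected, a unitary gauge transformation moves any frame $f$ on $\Sigma$ into $\sigma$. We regard $s$ as a constant function on $\Sigma$.

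\begin{lem}\label{weight}
Suppose that $f$ lies in $\sigma$. As $t\to+\infty$, the pair $e^{ts}(A,\eta)$ converges to a pair $(A_+,\eta_+)$ representing $\gr x$, and
$$w(x;\sigma,s)=\Phi_s(\eta_+)=m(A_+,\eta_+;s)\geq m(A,\eta;s).$$
\end{lem}

\begin{proof}
Take the $e_j$ in $\sigma$. Then $\gamma$ takes values in $P_s$, and $A^{0,1}$ in its Lie algebra. Their conjugates by $e^{ts}$ converge to their projections to $L_s$ and its Lie algebra. This proves the first claim, with $\eta_+=[\gamma_+,y_s]$.

Factor $\gamma_+=kb$ in the loop group of $L_s^\ell$. Then
$$\Phi_s(\eta_+)=\la\mu(b(0)y_s),s\ra+i\oint\la(\partial_\theta k)k^{-1},s\ra.$$
The first term is $\lambda(y,s)$. The second is $\deg(\sigma,s)$, because $k$ is homotopic in $P_s$ to the clutching function $\gamma$. Since $A_+$ commutes with $s$, we have $\la F_{A_+},s\ra=d\la A_+,s\ra$, so the first two terms of $m(A_+,\eta_+;s)$ cancel. The inequality is Lemma \ref{convex}.
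\end{proof}

\section{The correspondence}\label{s4}

The proof has three steps:
\begin{itemize}
\item Convexity shows that the bundles $C(a)$ are semistable, and determines the fibres of $C$.
\item If a sequence in $\fB$ has two limits, we compare them by a chain of gradient lines in $\hY$.
\item This comparison gives the closedness in a continuity method, which produces flat connections.
\end{itemize}

\subsection{Semistability and uniqueness}

\begin{prop}\label{unique}
Let $a,b\in M(Y)$.
\begin{enumerate}
\item If $C(a)\in\overline{\{x\}}$, then $x$ is semistable. In particular $C(a)$ is semistable.
\item If a test $(\sigma,s)$ of $C(a)$ has $w=0$, then $\gr C(a)=C(a')$ with $a'\sim a$. If $s$ is central, one can take $a'=a$.
\item The bundles Hecke equivalent to $C(a)$ are the $C(a')$ with $a'\sim a$.
\item If $C(a)=C(b)$, then $a\sim b$. If this bundle is stable, then $a=b$.
\end{enumerate}
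\end{prop}

\begin{proof}
(1) There are pairs $(A_\nu,\eta_\nu)$, all representing $x$, which converge to a solution. For a given test, Lemma \ref{weight} gives $w\geq m(A_\nu,\eta_\nu;s_\nu)$, where $s_\nu$ is pointwise conjugate to $s$ under $K$. The $s_\nu$ are uniformly bounded, so the right side tends to $0$.

(2) Take a solution with $f$ in $\sigma$. The non-decreasing function $m(e^{ts}(A,\eta);s)$ is $0$ at $t=0$ and tends to $w=0$. By Lemma \ref{convex}, $A_+=A$ and $\eta_+$ lies in the leaf of $\eta$, with $\eta_+=\eta$ if $s$ is central.

(3) This is Lemma \ref{leaf}.

(4) By polar decomposition, the two solutions can be taken to be $(A,\eta)$ and $e^s(A,\eta)$, with $s\in C^\infty(\Sigma,i\fk)$. Then $m(e^{ts}(A,\eta);s)$ vanishes at $t=0$ and $t=1$, hence in between. So $A$ is fixed, $d_As=0$, and $e^s\eta$ lies in the leaf of $\eta$. Thus $a\sim b$.

The parallel section $s$ extends to $X^*$, and a unitary gauge transformation makes it constant on $\Sigma$. It defines a holomorphic reduction $\sigma$ to $P_s$ over $X^*$, containing $f$. In the frame $e_j$ the section has the form $z^{-\xi_j}s_jz^{\xi_j}$ with $s_j$ constant. Being single-valued, it is a Laurent polynomial, so $\sigma$ extends to $X$. By Lemma \ref{leaf}, all the points $e^{ns}\eta$, $n\geq1$, lie in the leaf of $\eta$. Lemma \ref{weight} then gives $w(C(a);\sigma,s)=0$. If $C(a)$ is stable, $s$ is central. Then $e^s\eta=\eta$ by Lemma \ref{convex}, and $a=b$.
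\end{proof}

\subsection{Sequences with two limits}

\begin{prop}\label{sep}
Suppose that a sequence in $\fB$ converges both to $x$ and to $x'$. Then there are tests $(\sigma,s)$ of $x$ and $(\sigma',-s)$ of $x'$ with
$$w(x;\sigma,s)+w(x';\sigma',-s)\leq0.$$
If equality holds, $\gr x$ and $\gr x'$ are Hecke equivalent, and they are isomorphic if $s$ is central. In particular $x=x'$ if $s=0$.
\end{prop}

\begin{proof}
\emph{Step 1: the tests.} Take charts $U,U'$ of finite type through $x,x'$. The isomorphic pairs in $U\times U'$ form the image of an Isom scheme of finite type, and $(x,x')$ lies in the closure of this image. Hence there are two families over $\C[[t]]$, with special fibres $x$ and $x'$, and an isomorphism $\psi$ between them over $\C((t))$.

A $G$-bundle on $X$ is generically trivial, so by smoothness both families are trivial over $\C(X)[[t]]$. By the Cartan decomposition of $G(\C(X)((t)))$, there are frames $f,f'$ over this ring with $\psi(f)=f't^{-s}$, for a cocharacter $s\in i\ft$. At $t=0$ they give rational frames $f_0,f_0'$ of the bundles underlying $x,x'$. Let $\sigma,\sigma'$ be the reductions over $X$ extending $f_0P_s$ and $f_0'P_{-s}$.

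Add to the marked points all points where $f_0$ or $f'_0$ is not regular, and shrink the discs. Let the new factors of $G$ act trivially on $Y$, with moment map $0$. This changes neither $\fB$, nor $w$, nor the Hecke curves. In the frames $f_0,f_0'$, the bundles $x,x'$ are now represented by pairs $(0,\eta)$ and $(0,\eta')$.

\emph{Step 2: reduction to finite dimensions.} At the marked points choose frames $e=f\gamma$ and $e'=f'\gamma'$ over $\C[[z,t]]$, and write $\psi(e)=e'b$. Omitting the index of the point, we have $\gamma,\gamma'\in G(\C((z))[[t]])$ and $b\in G(\C[[z,t]][t^{-1}])$, and
$$t^{-s}\gamma=\gamma'b,\qquad y'(t)=b|_{z=0}\,y(t).$$
The order of the pole in $z$ may be unbounded, so we truncate. For any $N\geq1$ we can write
$$\gamma=\zeta u\gamma_1,\qquad\zeta\text{ central},\quad\zeta\equiv1\bmod t,\quad u\equiv1\bmod t^N,\quad\gamma_1\in G(\C((z))[t]).$$
For $N=1$ take $\gamma_1=\gamma|_{t=0}$. To pass from $N$ to $N+1$, write the coefficient of $t^N$ in $u$ as a central term $v_0(z)$ plus a sum of terms $h(z)v$, with $h\in\C((z))$ and $v\in[\fg,\fg]$ nilpotent. Move $\exp(t^Nv_0)$ into $\zeta$, and the polynomial factors $\exp(t^Nhv)$ into $\gamma_1$.

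Take $N$ so large that $u'=t^{-s}ut^s\equiv1\bmod t$. The element
$$\gamma_1'=t^{-s}\gamma_1b^{-1}=u'^{-1}\zeta^{-1}\gamma'$$
has coefficients in $\C[[z,t]][(zt)^{-1}]\cap\C((z))[[t]]=\C[[z,t]][z^{-1}]$, and it agrees with $\gamma'$ at $t=0$. Thus $\eta(t)=[\gamma_1,y(t)]$ and $\eta'(t)=[\gamma'_1,y'(t)]$ are $\C[[t]]$-points of $G((z))^\ell\times_{G[[z]]^\ell}Y$, with
$$\eta(0)=\eta,\qquad\eta'(0)=\eta',\qquad\eta'(t)=t^{-s}\eta(t).$$
They lie in the part $W$ of this $Y$-bundle over a finite union of Schubert varieties. This $W$ is projective, with an ample line bundle linearized for the action of $\C^*$ through $s$. By the polynomial factorization, $W$ is homeomorphic to the product of $Y$ and a compact set of polynomial loops. So it embeds continuously and equivariantly in $\hY$.

\emph{Step 3: the chain.} Embed $W$ equivariantly in a projective space, and write $\eta(t)=[\sum_av_a(t)]$, with $v_a$ of weight $a$. For rational $q\in[0,1]$ let $\eta^q=\lim_{t\to0}t^{-qs}\eta(t)\in W$. This is the class of the sum of the leading coefficients of those $v_a$ which minimize $\operatorname{ord}v_a-qa$. Outside a finite set of rational values of $q$, it is a fixed point and is locally constant. For any $q$, the values immediately to the right and to the left of $q$ are the limits of $e^{\tau s}\eta^q$ as $\tau\to+\infty$ and $\tau\to-\infty$ respectively.

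Since $\eta^0=\eta$ and $\eta^1=\eta'$, a finite chain of complete flow lines of $e^{\tau s}$, possibly empty, leads upwards from
$$\eta_+=\lim_{\tau\to+\infty}e^{\tau s}\eta\qquad\text{to}\qquad\eta'_-=\lim_{\tau\to-\infty}e^{\tau s}\eta'.$$
Lemmas \ref{convex} and \ref{weight} give
$$w(x;\sigma,s)=\Phi_s(\eta_+)\leq\Phi_s(\eta'_-)=-w(x';\sigma',-s).$$
If equality holds, $\Phi_s$ is constant on the chain. Each flow line then lies in a leaf, together with its end points, and is constant if $s$ is central. The pairs $(0,\eta_+)$ and $(0,\eta'_-)$ represent $\gr x$ and $\gr x'$, so Lemma \ref{leaf} completes the proof.
\end{proof}

\begin{cor}\label{two}
If a sequence converges both to $C(a)$ and to $C(b)$, then $a\sim b$.
\end{cor}

\begin{proof}
Both limits are semistable, so both weights in Proposition \ref{sep} vanish. Apply parts (2), (3) and (4) of Proposition \ref{unique}.
\end{proof}

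\subsection{Existence}

\begin{prop}\label{exist}
If $x$ is semistable, then $C(a)\in\overline{\{x\}}$ for some $a\in M(Y)$.
\end{prop}

\begin{proof}
Let $x=(E,y)$. We add framings at many auxiliary points, deform from an abelian solution, and then let the weight of the auxiliary framings tend to zero.

\emph{Auxiliary framings.} Choose an embedding $K\subset U(N)$. Let $G$ act on $Y_0=\Gr_N(\C^N\oplus\C^N)$ through the first summand. Take the moment map $\la\mu_0(V),s\ra=\epsilon\tr((\pi_V-\frac12)s)$, where $\pi_V$ is the orthogonal projection on $V$, and $\epsilon>0$ is so small that the height is less than $1$. Let $O$ be the orbit of the diagonal. The group $G$ acts freely on $O$. The map $\mu_0|_O$ vanishes at the diagonal and is submersive there, so $\mu_0(O)$ is a neighbourhood of $0$. For $V\in O$,
$$\lambda(V,s)=\tfrac\epsilon2\tr|s|\geq c_1|s|,$$
with $c_1>0$.

Since $\pi_1(T)\to\pi_1(G)$ is onto, there is a $T$-bundle, of some degree $\delta\in i\ft$, whose induced $G$-bundle $E_{-1}$ is smoothly isomorphic to $E$. Choose a further closed disc $D_0$, disjoint from the others. We can take the smooth isomorphism to be holomorphic near $D_0,\dots,D_\ell$. The segment joining the two $\bar\partial$-operators gives bundles $E_r$, $-1\leq r\leq0$, with $E_0=E$. Put $E_r=E$ for $r>0$.

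By the Chern--Weil formula, the degree of a holomorphic reduction is a curvature integral plus a non-negative second fundamental form term. So there is a $c_0$ such that $\deg(\sigma,s)\geq-c_0|s|$ for all tests of all the $E_r$. Choose $h$ with $hc_1>c_0$ and $-\delta/h\in\mu_0(O)$. Mark $h$ points inside $D_0$, with small disjoint discs, and put $Y'=Y_0^h$, with moment map $\mu'$.

By solving a Poisson equation we obtain a metric on the $T$-bundle which is flat away from the new points, and has singularities $|z|^{-2\delta/h}$ at them. Thus $E_{-1}$ is obtained by gluing from a point of $EM$, with $\xi=-\delta/h$ at the new points and $\xi=0$ at the $p_j$. Frame it at the new points by some $y'\in O^h$ with these values of $\mu'$.

Consider the $(Y\times Y')$-framed bundles $x_r=(E_r,y,y')$ and the maps
$$\mu_r=(r_+\mu,\,(1-r_+)\mu'),\qquad r_+=\max(r,0),\qquad-1\leq r<1.$$
For $r>0$, $\mu_r$ is a K\"ahler moment map of height at most $1$. For $r\leq0$ the equations \eqref{eq} do not involve $y$, and we apply the earlier results to $Y'$ alone. The semistability of $x$ gives
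\begin{equation}\label{strict}
w(x_r;\sigma,s)\geq(1-r_+)(hc_1-c_0)|s|.
\end{equation}
Call $r$ \emph{good} if $x_r$ is represented by a solution for $\mu_r$. We have seen that $-1$ is good.

\emph{Closedness.} Let good values $r_\nu$ increase to $r<1$. By compactness, a subsequence of the corresponding holonomies and coordinates converges to a solution $a$ for $\mu_r$. Then $x_{r_\nu}$ converges both to $x_r$ and to $C(a)$. As $C(a)$ is semistable, \eqref{strict} forces $s=0$ in Proposition \ref{sep}. So $x_r=C(a)$, and $r$ is good.

\emph{Openness.} Let $r_0$ be good, with a solution $(A,\eta)$ in a frame $f$, and write $\eta=[k,(y,y')]$. In the same smooth frame, $x_r$ is represented by $(A_r,\eta)$. The equations \eqref{eq} for $e^s(A_r,\eta)$ ask for a zero of the map $(\frac i{2\pi}*F,\ iA(\partial_\theta)+\hat\mu_r)$ between the Sobolev spaces of $i\fk$-valued functions
$$H^4(\Sigma)\longrightarrow H^2(\Sigma)\times H^{5/2}(S).$$
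The factorization of $e^sk$ is smooth in $H^{7/2}$ for small $s$, by the inverse function theorem. So this map is smooth near $s=0$, and it depends continuously on $r$, together with its derivatives.

By \eqref{dmu}, its derivative at $s=0$, $r=r_0$ is
$$s\longmapsto\Bigl(\tfrac1{2\pi}d_A^*d_As,\ \ \nabla_{\mathbf n}s+k\,|D|(k^{-1}sk)\,k^{-1}+Rs\Bigr).$$
Here $\mathbf n$ is the outward normal, $|D|z^n=|n|z^n$, and $R$ is bounded on $H^{7/2}(S)$. Solving the Dirichlet problem reduces this to an operator $H^{7/2}(S)\to H^{5/2}(S)$. Up to the compact term $R$, it is the sum of the Dirichlet-to-Neumann operator and a unitary conjugate of $|D|$. The sum is self-adjoint and elliptic of order one, so the derivative is Fredholm of index zero.

If $s$ is in its kernel, then \eqref{hess2} vanishes at $t=0$. So $d_As=0$. On an auxiliary circle $v_n=0$ for $n\neq0$, since the height there is less than $1$. Also $v_0=0$ there, since the action on $O$ is free. Hence $s=0$.

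The implicit function theorem now solves \eqref{eq} for $r$ near $r_0$, with a connection of class $C^1$. Its holonomy defines a point $a$ of the symplectic quotient. Parallel transport gives a continuous isomorphism $C(a)\to x_r$, which is holomorphic off $S$ and hence everywhere. So $r$ is good.

\emph{The limit.} All $r<1$ are therefore good. Let $r\to1$, and pass to a convergent subsequence of holonomies and coordinates. In the limit $\xi=0$ at the auxiliary points, so the flat connection extends across them and defines $a\in M(Y)$. Forgetting $y'$, we find that the constant sequence $x$ converges to $C(a)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be any connected reductive group, and suppose that $\hgt(Y)\leq1$.
\begin{enumerate}
\item A $Y$-framed bundle is semistable if and only if its closure in $\fB$ contains some $C(a)$. Every polystable one is of the form $C(a)$.
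\item The map $C$ induces a homeomorphism of compact Hausdorff spaces
$$\oM(Y)\longrightarrow\cM(Y).$$
\item The map $C:C^{-1}(\fB^s)\to\fB^s$ is a homeomorphism, with no collapsing on either side.
\item If $\hgt(Y)<1$, then $C$ is a bijection from $M(Y)$ onto the set of polystable bundles, and gives a homeomorphism $M(Y)\to\cM(Y)$.
\end{enumerate}
The same statements hold for every closed $G^\ell$-invariant subvariety of $Y$.
\end{thm}

\begin{proof}
(1) The first claim is Propositions \ref{unique}(1) and \ref{exist}. Let $x$ be polystable, with $C(a)\in\overline{\{x\}}$. Apply Proposition \ref{sep} to the constant sequence $x$. Both weights vanish, so $x=\gr x$ is Hecke equivalent to $\gr C(a)$. By Proposition \ref{unique}(2) and (3), $x$ is in the image of $C$.

(2) By Proposition \ref{unique}, $C$ induces a continuous map $\oM(Y)\to\cM(Y)$. For $x\in\fB^{ss}$, let $R(x)\in\oM(Y)$ be the class of any $a$ with $C(a)\in\overline{\{x\}}$. This is well defined by Corollary \ref{two}.

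To see that $R$ is continuous, let $x_\nu\to x$, and choose $a_\nu$ and $a$ as above. Suppose that $a_\nu\to b$ along a subsequence. An open set containing $C(a_\nu)$ contains $x_\nu$, so this subsequence of $x_\nu$ converges to $C(b)$. It also converges to $C(a)$. Hence $b\sim a$. As $M(Y)$ is compact, $R(x_\nu)\to R(x)$.

Since $\oM(Y)$ is Hausdorff, $R(x')=R(x)$ for semistable $x'\in\overline{\{x\}}$. Now let $x'$ lie on a Hecke curve through $x$, at $p_j$. Describe $x$ by transition functions and coordinates converging to those of $C(a)$, with frames $e_\nu$ at $p_j$. By Lemma \ref{frame}, $x'$ is obtained from the frame $e_\nu u_\nu$ and the loop $\hat\phi_\alpha(g_\nu)$, for some $u_\nu\in K$ and $g_\nu\in\SU(2)$. Along a subsequence these converge. So $\overline{\{x'\}}$ contains a point of a Hecke curve through $C(a)$, and $R(x')=R(x)$ by Proposition \ref{unique}(3).

Thus $R$ descends to a continuous map $\cM(Y)\to\oM(Y)$. By construction it is inverse to $C$.

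(3) The map is bijective by (1) and Proposition \ref{unique}(4). Suppose that $C(a_\nu)\to C(a)$, with $C(a)$ stable, and that $a_\nu\to b$ along a subsequence. In Proposition \ref{sep} for $C(a)$ and $C(b)$ both weights vanish, so $s$ is central. Then $C(a)=\gr C(a)=\gr C(b)=C(b)$, and $b=a$. Hence $a_\nu\to a$.

(4) Here $\sim$ is trivial, so $C(a)$ is polystable by Proposition \ref{unique}(2). The rest follows from (1) and (2).

Finally, the bundles framed in a closed invariant subvariety form a closed subset of $\fB$, saturated under Hecke equivalence. So $C$ and $R$ restrict to it.
\end{proof}

\begin{remark}
Suppose that a separated variety corepresents the semistable locus, and that its points are the S-equivalence classes, as happens for a GIT quotient. If $\hgt(Y)<1$, the natural map to it from $\cM(Y)$ is a continuous bijection from a compact space. So that variety is homeomorphic to $M(Y)$.
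\end{remark}

\subsection{Compactifications and parabolic structures}
Let $\overline G\subset\PP(V)$ be a $G\times G$-equivariant compactification of $G$, where $V$ is a representation spanned by $\overline G$. Use any positive multiple of an invariant Fubini--Study metric. Let $\mu$ and $\mu_R$ be the left and right moment maps, with $\mu+\mu_R=0$ at the identity. Put $\Delta=\mu(\overline G)\cap i\ft$.

\begin{cor}\label{compact}
Suppose that the dominant part of $\Delta$ lies in the closed alcove. Then $C$ gives a homeomorphism $\oM(\overline G^\ell)\to\cM(\overline G^\ell)$, equivariant for the right action of $K^\ell$. For $\xi\in\Delta^\ell$, the reduction of $M(\overline G^\ell)$ at $\mu_R=-\xi$ is the parabolic moduli space $M(\prod O_{\xi_j})$, and the maps $C$ for the two spaces give the same underlying bundle.
\end{cor}

\begin{proof}
A general point of $\overline G$ flows under $\alpha^\vee$ into the top eigenspace of $V$. So $\alpha(\mu)$ has the same maximum on $\overline G$ as on $\PP(V)$, and $\hgt(\PP(V)^\ell)\leq1$. Theorem \ref{main} applies, and equivariance is clear.

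Let $\overline T_+$ be the closure of $\exp(i\ft)$, so that $\overline G=K\overline T_+K$. On $\overline T_+$ we have $\mu=-\mu_R$, and this is a Weyl-equivariant homeomorphism onto the convex polytope $\Delta$ \cite{At}. Let $t_\xi$ be the point over $\xi\in\Delta$. As $\xi$ is a limit of interior points fixed by its stabilizer in the Weyl group, $t_\xi$ commutes with $K_\xi$. It follows that $\mu_R^{-1}(-\xi)=Kt_\xi$, and that $\mu$ identifies $Kt_\xi/K_\xi$ with $O_\xi$. The last claim holds because the glued bundle depends only on $(\rho,\mu(y))$.
\end{proof}

Every projective compactification of this kind satisfies the hypothesis after rescaling the metric. For semisimple $G$, with the Killing form, the whole alcove occurs. Take the closure of $G$ in $\PP(\bigoplus\End V_\lambda)$, with $\lambda$ running over the dominant weights in a sufficiently divisible multiple of the alcove, and rescale.

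\section{Grassmannian framings and generalized parabolic bundles}\label{s5}

In this section $G=\GL(n,\C)$, with the trace form, and $\Gr=\Gr_n(\C^n\oplus\C^n)$.

\subsection{Grassmannian framed bundles}
Let $Y=\Gr^\ell$, with $G$ acting on the first summand. The moment map sends a plane $g$ to the upper left block of $\pi_g-\frac12$. Its eigenvalues range over $[-\frac12,\frac12]$, so the height is $1$ for $n\geq2$. The part of $M(Y)$ on which $\sum\tr\xi_j=-d$ is the space $GM_{n,d}$ of \cite{BBH}. It gives bundles of degree $d$. Write $\overline{GM}_{n,d}$ and $\cM_{n,d}$ for the corresponding parts of $\oM(Y)$ and $\cM(Y)$.

A framed bundle is a vector bundle $E$ with $n$-planes $g_j\subset E_{p_j}\oplus\C^n$. For a subbundle $E'$ put
\begin{align*}
d_0(E')&=\deg E'+\sum_j\bigl(\dim(g_j\cap E'_{p_j})-\tfrac12\rk E'\bigr),\\
d_1(E')&=\deg E'+\sum_j\bigl(\dim(g_j\cap(E'_{p_j}\oplus\C^n))-\tfrac12\rk E'\bigr).
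\end{align*}
A test is an increasing filtration $(E_a)_{a\in\mathbb R}$ by subbundles. The limit $y_s$ consists of the associated graded planes, with $\C^n$ placed in degree $0$. Summation by parts gives
$$w=-\int_{-\infty}^0d_0(E_a)\,da+\int_0^\infty\bigl(d_1(E)-d_1(E_a)\bigr)\,da.$$
Semistability therefore means
\begin{equation}\label{ss}
d_0(E')\leq0\quad\text{and}\quad d_1(E')\leq d_1(E)\qquad\text{for all }0\subseteq E'\subseteq E.
\end{equation}

\begin{remark}\label{compare}
The cases $E'=E$ and $E'=0$ of \eqref{ss} are the first two conditions of \cite[Definition 2.1]{BBH}. The remaining conditions differ. Take $n=2$, $\ell=3$, and $E=L\oplus\mathcal O$ with $\deg L=2$, the planes being graphs of isomorphisms. This satisfies the semistability conditions of \cite{BBH}. But $d_0(L)=\frac12$, so by Theorem \ref{main} it does not come from a flat connection, and does not degenerate to a bundle that does.
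\end{remark}

\begin{thm}\label{proj}
With the stability condition \eqref{ss}, $C$ induces a homeomorphism $\overline{GM}_{n,d}\to\cM_{n,d}$, and these spaces are homeomorphic to a projective variety (a reduced projective scheme).
\end{thm}

\begin{proof}
Only projectivity remains to be shown. We embed $\cM_{n,d}$ in a moduli space of sheaves on a reducible curve.

Choose a smooth curve $Z$ of gonality greater than $n\ell$, and a bundle $F$ of rank $n$ on $Z$ such that
$$\slope F'<\slope F-\ell\qquad\text{for all subbundles }0\neq F'\neq F.$$
A general curve of large genus $g_Z$ will do, since by Lange \cite{La} a general $F$ satisfies $\slope F-\slope F'\geq(g_Z-1)(n-\rk F')/n$. Choose distinct points $q_j\in Z$ and bases of the $F_{q_j}$, and put $D=\sum q_j$.

Every map $F\to F(D)$ is scalar. Indeed, its characteristic polynomial has coefficients in $H^0(\mathcal O(nD))=\C$. After subtracting an eigenvalue, its image has rank less than $n$. If non-zero, the image would have slope at least $\slope F$ as a quotient of $F$, and less than $\slope F$ as a subsheaf of $F(D)$.

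Glue $p_j$ to $q_j$ to form a nodal curve $X\cup Z$. For $x=(E,(g_j))$, let $\cF(x)\subset E\oplus F$ be the sheaf of sections whose values at the nodes lie in the $g_j$. This construction works in families. For a sheaf on $X\cup Z$ put
$$\vartheta=\chi-(1-g_X-\tfrac\ell2)\rk_X-\beta\rk_Z,$$
with $\beta\in\mathbb Q$ chosen so that $\vartheta(\cF(x))=0$. Call $\cF$ semistable if $\vartheta\leq0$ on its subsheaves. Twisting by a line bundle makes the coefficients of both ranks positive, and turns this into semistability for a polarization. By Simpson \cite[Theorem 1.21]{Si} there is a projective moduli space $U$ of such sheaves. Its points correspond to the graded sheaves of Jordan--H\"older filtrations.

The saturated subsheaves of $\cF(x)$ are its intersections with $E'\oplus F'$, for subbundles $E'$ and $F'$. By Riemann--Roch, $\vartheta=d_0(E')$ if $F'=0$, and $\vartheta=d_1(E')-d_1(E)$ if $F'=F$. If $F'$ has rank $r$ with $0<r<n$, then
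$$\vartheta\leq d_0(E')+r\ell+r(\slope F'-\slope F)-\tfrac rn\,d_1(E).$$
This is negative under \eqref{ss}, since $d_1(E)\geq d_1(0)\geq0$. So $x$ is semistable if and only if $\cF(x)$ is. We obtain a continuous map $\Theta$ from the semistable bundles of degree $d$ to $U$.

Moreover, the terms of a Jordan--H\"older filtration of $\cF(x)$ all have $F'=0$ or $F'=F$. Give its steps increasing weights, with weight $0$ at the step where $F$ appears. This defines a test of $x$. Each graded piece of $\cF(x)$ injects into the corresponding summand of $\cF(\gr x)$, with the same ranks and Euler characteristic. Hence
\begin{equation}\label{JH}
\gr\cF(x)\cong\cF(\gr x),
\end{equation}
and $\gr x$ is semistable.

We claim that $\cF(x)\cong\cF(x')$ if and only if $x$ and $x'$ are Hecke equivalent. A Hecke curve is given by a local basis $e_1,\dots,e_n$ such that $e_1\in g_j$ and the $e_n$-coordinate vanishes on $g_j$. Locally $\cF(x)$ then has the direct summand $\mathcal O_Xe_1\oplus\mathcal O_Xze_n$. The loop $\hat\phi_\alpha(g)$ acts on this summand by the constant matrix $g$, and trivially on the complement. So $\cF$ is constant along the curve.

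Conversely, an isomorphism $\cF(x)\to\cF(x')$ induces a map $F(-D)\to F$, which we can scale to be the inclusion. It also identifies $E$ and $E'$ over $X^*$. Let $\mathcal K\subset\cF(x)$ be the sheaf of sections vanishing on $Z$, and let $\mathcal I\supset\mathcal K$ be the image of $\cF(x)$ in $E$. Near $p_j$, both $E$ and $E'$ lie between $\mathcal I$ and $z^{-1}\mathcal K$. Both have the same colength in $z^{-1}\mathcal K$, namely the codimension of the image of $\cF(x)$ in $F_{q_j}$. So they are two points of one Grassmannian of subspaces of the vector space $(z^{-1}\mathcal K/\mathcal I)_{p_j}$.

Each point of that Grassmannian gives a framed bundle with the same sheaf $\cF$, the plane being the image of $\cF$. A line through $E$ in the Grassmannian consists of the sheaves strictly between $\la e_1,\dots,e_{n-1},ze_n\ra$ and $\la z^{-1}e_1,e_2,\dots,e_n\ra$, for a basis as above. It is thus a Hecke curve. Any two points of a Grassmannian are joined by a chain of lines, and the claim follows.

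By the claim and \eqref{JH}, $\Theta$ induces a continuous injection $\cM_{n,d}\to U$. As $\cM_{n,d}$ is compact, this is a homeomorphism onto a closed set. Finitely many charts of finite type cover $C(GM_{n,d})$, and $\Theta$ is a morphism on their Zariski open semistable loci. So the image is also constructible, and hence Zariski closed.
\end{proof}

\subsection{Generalized parabolic bundles}
Now mark $\ell$ pairs of points $(p_j,q_j)$ on $X$. Let $G^{2\ell}$ act on $Y=\Gr^\ell$ through both summands. As moment map take the two diagonal blocks of $\pi_g-\frac12-\frac d{2n\ell}$. The height is again at most $1$. For $d=0$, $M(Y)$ is the symplectic space of \cite[Section 5.2]{BBH}.

A framed bundle is now a generalized parabolic bundle: a vector bundle $E$ with $n$-planes $g_j\subset E_{p_j}\oplus E_{q_j}$. Summation by parts, as before, shows that it is semistable if and only if $\deg E=d$ and
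$$\deg E'+\sum_j\bigl(\dim(g_j\cap(E'_{p_j}\oplus E'_{q_j}))-\rk E'\bigr)\leq\frac dn\rk E'$$
for all subbundles $E'$. This is the condition of \cite{Bh}, as recalled in \cite[Section 5.1]{BBH}. If $n$ and $d$ are coprime, the inequality is strict for $0\neq E'\neq E$. Since the diagonal scalars act trivially on $Y$, semistable then implies stable. Theorem \ref{main} gives:

\begin{cor}\label{gpb}
For all $n$ and $d$, the map $C$ is a homeomorphism over the stable generalized parabolic bundles. It identifies $\oM(Y)$ with the space of semistable ones modulo S-equivalence and Hecke equivalence. If $n$ and $d$ are coprime, $C$ is a homeomorphism from $M(Y)$ itself onto the moduli space of stable generalized parabolic bundles.
\end{cor}

\section{Examples}\label{s6}

\subsection{On the wall}

\begin{prop}\label{ex1}
Let $n=\ell=2$. In every genus, $C$ is constant on an arc in $GM_{2,0}$. For $X=\PP^1$, the space $GM_{2,0}$ is not homeomorphic to a complex analytic space.
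\end{prop}

\begin{proof}
Take a flat line bundle on $X^*$ with holonomy $-1$ around both punctures, and tensor it with $\C^2$. Choose planes $g_j=l_j\oplus l_j'$, where $l_j$ and $l'_j$ are lines in the two summands. Then $\xi_j=\pi_{l_j}-\frac12$, and we have a point of $GM_{2,0}$. The angle between $l_1$ and $l_2$ is an invariant of this point.

In a parallel frame near $p_j$, the glued bundle is generated by $z^{1/2}\C^2$ and $z^{-1/2}l_j^\perp$. Its plane is the sum of $l'_j$ and the image of $z^{1/2}\C^2$. This description is equivariant under $\GL(2,\C)$, which is transitive on pairs of distinct lines $(l_1^\perp,l_2^\perp)$. So for fixed $l'_1,l'_2$, the framed bundle is the same for all non-zero angles.

Now let $X=\PP^1$. Normalizing the holonomy along a path between the base points to be $1$, we have
$$GM_{2,0}=\{(g_1,g_2)\in\Gr^2:e^{2\pi i\xi_1}e^{2\pi i\xi_2}=1,\ \tr(\xi_1+\xi_2)=0\}/U(2),$$
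where $\xi_j=\mu(g_j)$. Consider the open set on which $\xi_1+\xi_2\neq0$. The eigenvalues of the $\xi_j$ lie in $[-\frac12,\frac12]$, so $\xi_1+\xi_2$ vanishes on the orthogonal complement of the $(-1)$-eigenspace of the holonomy. It is traceless and non-zero, so that eigenspace is all of $\C^2$.

If one $\xi_j$ were scalar, the trace condition would force $\xi_2=-\xi_1$. Hence both have eigenvalues $\frac12$ and $-\frac12$. So $g_j=l_j\oplus l'_j$, with $l_2\neq l_1^\perp$. The open set is therefore
$$[0,\pi/2)\times\PP^1\times\PP^1,$$
with the angle as first coordinate. It has real dimension $5$. In a complex analytic space, every non-empty open set contains an open subset which is a manifold of even dimension.
\end{proof}

The same arc, with the single plane $l_1\oplus l_2$, shows that the uncollapsed map $C$ is not injective for generalized parabolic bundles of rank $2$ and degree $0$.

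\subsection{Beyond the wall}
The definitions of $M(Y)$, of $C$, and of stability make sense for any height.

\begin{prop}\label{ex2}
Let $G$ be non-abelian, $\tau>1$, $X=\PP^1$ and $\ell=2$. There is a $Y$ of height $\tau$ for which two distinct points of $M(Y)$ have the same stable image under $C$.
\end{prop}

\begin{proof}
Let $V$ be the sum of the adjoint representation, a basis of the characters of $G$, and their inverses. Its weight polytope is symmetric about $0$, which is an interior point. Let $G$ act on $Y_0=\PP(\End V)$ by left multiplication. Scale the Fubini--Study metric so that the height is $\tau$, and put $Y=Y_0^2$.

Write $[g]\in Y_0$ for the image of $g\in G$. Then $\lambda([g],s)$ is a positive multiple of the top eigenvalue of $s$ on $V$, so it is positive for $s\neq0$. Hence the trivial bundle framed by $([g_1],[g_2])$ is stable. Its class depends only on $g_2^{-1}g_1$.

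For $u\in i\fk$ and $k\in K$, the element $\psi(u)=\mu([e^uk])$ does not depend on $k$. It commutes with $u$, and $\psi$ is odd and bounded. The set $\psi(i\ft)$ is the interior of the scaled weight polytope. For some highest root $\alpha$ this polytope contains $\frac\tau2\alpha^\vee$. So $\frac12\alpha^\vee$ and its conjugates are values of $\psi$.

Use the coordinates $z_1=z$ and $z_2=R/z$, with $R>1$. Normalize the holonomy along $[1,R]$ to be $1$. The point $([e^uk],[e^{-u}])$ defines an element of $M(Y)$ with $\xi_1=-\xi_2=\psi(u)$. Here $e_2=e_1R^{-\xi_1}$, so the glued bundle is trivial, with
$$g_2^{-1}g_1=\exp\bigl(2u+\psi(u)\log R\bigr)\,k.$$
Since $\psi$ is bounded, Brouwer's theorem shows that this takes every value in $G$. Thus all the stable bundles above come from points with $\xi_1+\xi_2=0$.

On the other hand, take $\xi_1=\frac12\alpha^\vee$, and let $\xi_2\neq\pm\xi_1$ be a conjugate of it under $\phi_\alpha(\SU(2))$. Then $e^{2\pi i\xi_1}e^{2\pi i\xi_2}=\phi_\alpha(-1)^2=1$. Choosing $u_j$ with $\psi(u_j)=\xi_j$ gives a point of $M(Y)$ with $\xi_1+\xi_2\neq0$. Its bundle is induced by $\phi_\alpha$ from the rank two bundle in the proof of Proposition \ref{ex1}, with $l_1\neq l_2$. That bundle is independent of the angle, and it is trivial when $l_2=l_1^\perp$. So the image of this second point is one of the same stable bundles.
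\end{proof}

For $G=\GL(n,\C)$, $n\geq2$, the argument applies equally to the Grassmannian with its form multiplied by $\tau$. In that case $\psi(u)=\frac\tau2\tanh u$.

\end{document}
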